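\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\bE}{\mathsf{E}}
\newcommand{\bP}{\mathsf{P}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\one}{\mathbf{1}}
\newcommand{\giv}{\,|\,}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
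\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\crad}{crad}

\title{Imaginary geometry without duality:\\ the free field determines its flow lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $\kappa>0$ and finitely many boundary force points, and couple an $\SLE_\kappa(\ul\rho)$ process with a Gaussian free field $h$ as in imaginary geometry. Miller and Sheffield proved that the process is almost surely determined by $h$. We give a short proof which treats all $\kappa$ and all weights at once, up to the continuation threshold, whether or not the process hits the boundary.

We take two copies of the process which are conditionally independent given $h$. We compute the conditional mean of $h$ given both, without knowing how they intersect, and deduce that one copy can leave the hull of the other only at its tip. The proof uses no auxiliary flow or counterflow lines, no duality, and no continuity theorem for boundary-hitting $\SLE_\kappa(\ul\rho)$.
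\end{abstract}

\tableofcontents

\section{Introduction}

A smooth vector field has only one integral curve through a given point. To see this, one takes two such curves and shows that they cannot separate. Imaginary geometry is concerned with the integral curves of $e^{ih/\chi}$ when $h$ is a Gaussian free field (GFF). This vector field is not defined at any point, but its integral curves make sense as Schramm--Loewner evolutions coupled with $h$. We show that here too uniqueness can be proved by comparing two solutions directly.

\subsection{Overview}

The couplings of $\SLE$ with the GFF \cite{SS,Dub,She,MS} are built by sampling the curve first and the field second. It is a separate and harder matter to show that the curve is a function of the field. Schramm and Sheffield \cite{SS} did this for $\SLE_4$, and Dub\'edat \cite{Dub} for $\SLE_\kappa$. The result for general $\SLE_\kappa(\ul\rho)$ is \cite[Theorem~1.2]{MS}, the first of the main results of Miller and Sheffield.

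Their proof starts from Dub\'edat's argument, which identifies certain boundary-avoiding flow lines with the outer boundary of a dual $\SLE_{16/\kappa}$ run from the target. It then establishes monotonicity in the angle and the light cone description of the dual curve. The boundary-hitting processes are obtained as conditional laws of one curve given others. This last step requires an analysis of the conditional mean of the field at intersection points, and of Loewner driving functions, for a series of configurations. The argument runs through Sections~4--7 of \cite{MS}. Later treatments of $\kappa=4$ \cite{WW,PW,LW} also use a curve run in the opposite direction.

The proof below replaces these steps with one formula and one inequality. We do not reprove the other results of \cite{MS} (continuity, light cones, interaction of different angles), and we do not use them.

\subsection{Background and setting}

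Write $G_D$ for the Dirichlet Green's function of an open set $D$, extended by zero and normalized so that $G_\h(z,w)=\log(|z-\ol w|/|z-w|)$ in the upper half-plane $\h$. The zero boundary GFF on $D$ is the centered Gaussian distribution whose pairing with a test function $\phi$ has variance
\[ G_D(\phi):=\iint\phi(z)G_D(z,w)\phi(w)\,dz\,dw. \]

A continuous function $W$ with $W_0=0$ drives the Loewner flow
\[ \partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z. \]
A point of $\ol\h\setminus\{0\}$ is \emph{swallowed} when its trajectory meets $W$. The hull $K_t$ consists of the points of $\h$ swallowed by time $t$.

Fix $\kappa>0$ and finitely many force points $\dots<x^{1,L}\le0\le x^{1,R}<\cdots$ with real weights $\rho^{i,q}$, $q\in\{L,R\}$. The $\SLE_\kappa(\ul\rho)$ process is driven by the continuous solution of
\begin{equation}\label{eq:sde}
W_t=\sqrt\kappa B_t+\sum_{i,q}\int_0^t\frac{\rho^{i,q}\,du}{W_u-V_u^{i,q}},\qquad V_t^{i,q}=x^{i,q}+\int_0^t\frac{2\,du}{V_u^{i,q}-W_u},
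\end{equation}
where $V^{i,L}\le W\le V^{j,R}$ and $B$ is a standard Brownian motion. It is run up to and including the \textbf{continuation threshold}
\[ T=\inf\Big\{t\ge0:\sum_{i:\,V_t^{i,q}=W_t}\rho^{i,q}\le-2\ \text{ for some }q\in\{L,R\}\Big\}\in[0,\infty]. \]
We exclude the trivial case $T=0$, and let $(\CF_t)$ be the usual augmentation of the filtration of $(W,V^{i,q})$.

\subsection{Coupling of paths with the GFF}

Put $\lambda=\pi/\sqrt\kappa$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$. Let $b_t$ be the bounded harmonic function on $\h$ whose boundary value at $x\in\R$ is
\[ -\lambda\Big(1+\sum_{i:\,V_t^{i,L}>x}\rho^{i,L}\Big)\quad\text{if }x<W_t,\qquad \lambda\Big(1+\sum_{i:\,V_t^{i,R}<x}\rho^{i,R}\Big)\quad\text{if }x>W_t, \]
and set $\Fh_t=b_t\circ g_t-\chi\arg g_t'$ on $\h\setminus K_t$, with $\arg g_t'$ vanishing at $\infty$.

\begin{definition}\label{def:coupling}
Let $h$ be $\Fh_0$ plus a zero boundary GFF on $\h$. A coupling of $h$ with the $\SLE_\kappa(\ul\rho)$ process is a \textbf{flow line coupling} if, for every $(\CF_t)$-stopping time $S<T$, the hull $K_S$ is a local set of $h$, and given $\CF_S$ the restriction of $h$ to $\h\setminus K_S$ is $\Fh_S$ plus a zero boundary GFF.
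\end{definition}

Local sets are recalled in Section~\ref{sec:gff}. Definition~\ref{def:coupling} describes exactly the couplings of \cite[Theorem~1.1]{MS}, where their existence is proved following \cite{Dub}. For $\kappa>4$ the process is called a counterflow line of $-h$ there. We have no need to distinguish this case.

\subsection{Main result}

\begin{theorem}[{\cite[Theorem~1.2]{MS}}]\label{thm:main}
For every $\kappa>0$, every choice of force points and weights, and every flow line coupling, the threshold $T$ and the process $(W_t,K_t)_{t\le T}$ are almost surely determined by $h$.
\end{theorem}

The trace $\eta(t)=\lim_{y\downarrow0}g_t^{-1}(W_t+iy)$ is a function of $W$, so it is determined as well.

Here is the idea. Let $K$ and $\wt K$ be conditionally independent copies given $h$. Freeze $K$ at time $s$, and suppose that $\wt K$ grows out of the right side of $K_s$. Apart from winding, the field has height $\lambda$ on that side, while the new boundary carries the heights $\pm\lambda$. The growth can therefore raise the conditional mean at a distant point by at most a constant times the added capacity. But this mean is a Brownian motion in a clock comparable to capacity, and no Brownian motion obeys such a bound. If $\wt K$ emerges at a force point of weight $\rho$, the mean may also rise as $\wt K$ advances along the real line. However, at the moment of furthest advance it must have fallen by an amount proportional to $2+\rho>0$, and this is enough to reach the same contradiction.

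Several ingredients come from earlier work. Local sets and their conditionally independent unions are due to Schramm and Sheffield \cite{SS}. The view of Theorem~\ref{thm:main} as pathwise uniqueness in the sense of Yamada and Watanabe is in \cite{Dub}. The conditional mean is treated as a Brownian motion in log conformal radius in \cite{SS} and \cite[Proposition~6.5]{MS}. Closest in spirit is the work of Aru, Sep\'ulveda and Werner on local sets with bounded harmonic function, where there is no winding. They derive an inclusion of local sets from an inequality between harmonic functions \cite[Lemma~9]{ASW}, and they exclude singular contributions from finitely many boundary points \cite[Lemma~10]{ASW}. The new steps here are Proposition~\ref{prop:mean}, which allows winding and an arbitrary intersection set, and the inequality of Lemma~\ref{lem:inequality}.

Beyond textbook material and the definition of a local set, the only result we quote is that ordinary $\SLE_\kappa$, without force points, is generated by a continuous curve (\cite{RS}, and \cite{LSW} for $\kappa=8$). It is used once, in Section~\ref{sec:end}.

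\subsection{Outline}

Sections~\ref{sec:sle} and~\ref{sec:gff} collect elementary facts about Loewner chains and local sets. Section~\ref{sec:interacting} computes the conditional mean of the field given two chains. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{The Schramm--Loewner evolution}\label{sec:sle}

\subsection{Hulls and Loewner chains}

A \emph{hull} is a bounded set $A\subset\h$ such that $\h\setminus A$ is a simply connected domain. Its capacity $a=\hcap(A)$ is strictly increasing in $A$, subadditive under (filled) unions, and additive under composition of the normalized conformal maps $g_A\colon\h\setminus A\to\h$. If $A\subset B(0,r)$ then $a\le r^2$ and, with absolute constants,
\begin{equation}\label{eq:hull}
g_A(z)=z+\frac az+O\Big(\frac{ra}{|z|^2}\Big)\quad\text{for }|z|\ge2r,\qquad \sup_{z\in A}\im z\le c_0\sqrt a.
\end{equation}
See \cite[Section~3.4]{Law} and \cite{LLN}. Every Loewner chain with a continuous driving function has the following properties \cite[Chapter~4]{Law}, \cite{BN}.
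\begin{enumerate}[(L1)]
\item $\hcap(K_t)=2t$ and $K_t=\bigcap_{u>t}K_u$. A real point $x\ne0$ is swallowed by time $t$ if and only if $x\in\ol{K_t}$.
\item For $t<u$ in a compact time interval there is an $r$, tending to $0$ with $u-t$, such that trajectories started at time $t$ in $\ol\h\setminus B(W_t,r)$ survive beyond time $u$, and $|g_u-g_t|\le r$ on $\h\setminus K_u$.
\end{enumerate}
We use two consequences of (L2).
\begin{enumerate}[(L1)]\setcounter{enumi}{2}
\item If $z\in\h$ is swallowed exactly at time $t$, then $g_t(w)\to W_t$ as $w\to z$ in $\h\setminus K_t$.
\item An unbounded subdomain of $\h$ which misses $K_u$ for all $u<t$ also misses $K_t$.
\end{enumerate}
For (L3), take $u<t$ close to $t$. Then $g_u$ is continuous at $z$, uniformly close to $g_t$, and $g_u(z)$ is close to $W_t$. For (L4), the maps $g_u$ converge uniformly on the subdomain as $u\uparrow t$. The limit is holomorphic and nonconstant, so its imaginary part is positive.

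\subsection{Force points and boundary heights}

Let $O_t^R$ be the infimum of $g_t(x)$ over the points $x>0$ not swallowed by time $t$, and define $O_t^L$ symmetrically. Then $O_t^L\le W_t\le O_t^R$. The map $g_t^{-1}$ extends analytically across $(-\infty,O_t^L)$ and $(O_t^R,\infty)$, and sends them to the unswallowed negative and positive points. A \emph{collision time} is a time at which $W$ equals some $V^{i,q}$.

\begin{lemma}\label{lem:force}
\begin{enumerate}[(i)]
\item $W$ determines the $V^{i,q}$. The collision times form a closed set of Lebesgue measure zero.
\item For $t<T$ we have $V_t^{i,R}\ge O_t^R$ for all $i$, and the total weight of the right force points located at $O_t^R$ exceeds $-2$. The symmetric statement holds on the left. In particular, $b_t=-\lambda$ on $(O_t^L,W_t)$ and $b_t=\lambda$ on $(W_t,O_t^R)$.
\item The infimum defining $T$ is attained when finite, and there are bounded stopping times $S_n<T$ with $S_n\uparrow T$.
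\end{enumerate}
\end{lemma}
\begin{proof}
Two absolutely continuous solutions of $\dot y=2/(y-W)$ on the same side of $W$ have nonincreasing distance. So $W$ determines the force points, they keep their order, and two on the same side which have met stay together. The collision times have measure zero because the integrals in \eqref{eq:sde} converge.

Run the equation backward from $y_t>V_t^{i,R}$. The gap $y-V^{i,R}$ can only grow, so the solution stays away from $W$ and reaches a point $y_0>0$. Hence $y_t=g_t(y_0)>O_t^R$, which proves $V_t^{i,R}\ge O_t^R$.

If equality holds for no $i$, the total weight in (ii) is $0$. Otherwise let $j$ be the largest index with equality. Then $V^{j,R}$ met $W$ at some time $u\le t$, since every unswallowed $x>0$ has $g_t(x)>O_t^R$. The right force points at $W_u$ were exactly those of index at most $j$. Their total weight exceeds $-2$ because $u<T$.

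For the same reason, the group of right (or left) force points taking part in any collision is the group that took part in the first collision of its outermost member. So a finite $T$ is one of finitely many first collision times, and the infimum is attained. As the first element of a predictable set, $T$ is a predictable time, and it has an announcing sequence \cite[Section~I.2]{JS}.
\end{proof}

We read boundary heights with an independent planar Brownian motion $Z$. Its law when started at $z$, with everything else held fixed, is denoted by $\bP_z$.

\begin{lemma}\label{lem:exit}
Let $\tau_t$ be the exit time of $Z$ from $\h\setminus K_t$, and let $Y_t=\lim_{r\uparrow\tau_t}b_t(g_t(Z_r))$. If $t_0<T$ and $z\in\h\setminus K_{t_0}$, then $\bP_z[(\tau_t,Y_t)\ne(\tau_u,Y_u)]\to0$ as $|u-t|\to0$ with $t,u\le t_0$.
\end{lemma}
\begin{proof}
Let $t<u$ and take $r$ from (L2). Since $\im g_t(z)\ge\im g_{t_0}(z)>0$, with probability tending to $1$ the path $g_t(Z)$ reaches $\R$ without entering $B(W_t,r)$, at a point which is not a force point. The whole path, including its endpoint, then survives the flow until time $u$. The endpoint crosses neither $W$ nor a force point. So the exit time and the height are unchanged.
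\end{proof}

\section{The Gaussian free field}\label{sec:gff}

This section restates the part of the theory of \cite{SS} that we need, keeping track of the $\sigma$-algebra that accompanies a local set.

\subsection{Local sets}

For a deterministic open set $O\subset\h$, the Markov property gives a zero boundary GFF $h^O$ on $O$, a function of $h$, such that $h-h^O$ is independent of $h^O$ and harmonic in $O$. If $O\subset O'$, then $h-h^{O'}$ is a function of $h-h^O$. One of the equivalent definitions in \cite[Lemma~3.9]{SS} reads as follows. A random closed set $K$ is \emph{local} if, for every $O$ and every event $A\in\sigma(K)$ contained in $\{K\cap O=\emptyset\}$, the probability $\p[A\giv h]$ is a function of $h-h^O$.

\begin{definition}
A \textbf{local pair} $(\CA,U)$ is a $\sigma$-algebra $\CA$ and an $\CA$-measurable open set $U\subset\h$ such that $\p[A\cap\{\ol O\subset U\}\giv h]$ is a function of $h-h^O$ for every $A\in\CA$ and every open $O$ with compact closure in $\h$. We write $(\CA,U)\prec(\CA',U')$ if $\CA\subset\CA'$ and $U'\subset U$.
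\end{definition}

A local pair stays local when $U$ is replaced by an $\CA$-measurable open subset. If $(\CA,U)$ and $(\wt\CA,\wt U)$ are local and $\CA,\wt\CA$ are conditionally independent given $h$, then $(\CA\vee\wt\CA,U\cap\wt U)$ is local. Indeed, the conditional probability factorizes for events $A\cap\wt A$, and these form a generating $\pi$-system.

\begin{lemma}\label{lem:markov}
To each local pair $(\CA,U)$ one can associate a $\sigma$-algebra $\CA^+\supset\CA$, increasing with respect to $\prec$, such that given $\CA^+$ the field $h$ is Gaussian with covariance $G_U$ and with a mean $m$ which is harmonic in $U$.
\end{lemma}
We call $m$ the \emph{mean} of the pair.
\begin{proof}
Let $U_n$ be the interior of the union of the closed dyadic squares of side $2^{-n}$ in $U\cap[-n,n]^2$. It takes finitely many values, and $U_n\uparrow U$. The $\sigma$-algebras $\CA_n=\CA\vee\sigma(h-h^{U_n})$ decrease in $n$ and increase with respect to $\prec$. Applying the definition on each event $\{U_n=O\}$ shows that, given $\CA_n$, the field $h^{U_n}$ is a GFF on $U_n$. Thus
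\[ \E[e^{i(h,\phi)}\giv\CA_n]=\exp\big(i\,\E[(h,\phi)\giv\CA_n]-\tfrac12G_{U_n}(\phi)\big). \]
Put $\CA^+=\bigcap_n\CA_n$, and let $n\to\infty$ using backward martingale convergence and $G_{U_n}\uparrow G_U$. The limiting mean is harmonic in $U$ because $h-h^{U_n}$ is harmonic in $U_n$.
\end{proof}

The mean changes little at a point where the conformal radius changes little.

\begin{lemma}\label{lem:variance}
Let $(\CA,U)\prec(\CA',D)$ be local pairs with means $m,m'$, where $U$ and $D$ are simply connected or empty. Put $k(z)=\crad(z;D)/\crad(z;U)$ on $D$ and $k=0$ elsewhere. For $z\in\h$ and $c\in(0,1)$,
\[ \E\big[(m'(z)-m(z))^2\,\one_{\{k(z)\ge c\}}\giv\CA\big]\le4\log(1/c). \]
\end{lemma}
\begin{proof}
Let $\phi$ be a radial bump function of mass one supported in $B(z,r)$. Computing $\E[e^{\theta(h,\phi)}\giv\CA^+]$ directly, and also by first conditioning on $\CA'^+$, gives
\begin{equation}\label{eq:exp}
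\E\Big[\exp\Big(\theta(m'-m,\phi)-\tfrac{\theta^2}{2}\big(G_U(\phi)-G_D(\phi)\big)\Big)\,\Big|\,\CA^+\Big]=1.
\end{equation}
If $B(z,r)\subset D$, the mean value property gives $(m'-m,\phi)=m'(z)-m(z)$ and $G_U(\phi)-G_D(\phi)=\log(1/k(z))$. Take $\theta=\pm(\log(1/c))^{-1/2}$, restrict to $\{k(z)\ge c,\ B(z,r)\subset D\}$, and let $r\to0$. The claim follows from $x^2\le e^x+e^{-x}$ and $2\sqrt e<4$.
\end{proof}

\subsection{The local pairs of a flow line}

From now on $\h\setminus K_t$ is understood to be empty when $t\ge T$.

\begin{lemma}\label{lem:flowlocal}
In a flow line coupling, $(\CF_t,\h\setminus K_t)$ is a local pair for every $t$. Let $U\subset\h\setminus K_t$ be open and $\CF_t$-measurable, and let $m$ be the mean of $(\CF_t,U)$. Given $\CF_t$, the function $m-\Fh_t$ on $U$ is centered Gaussian with covariance $G_{\h\setminus K_t}-G_U$. In particular $m=\Fh_t$ on $U$ when $U=\h\setminus K_t$.
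\end{lemma}
\begin{proof}
For $A\in\CF_t$, let $S$ equal $S_n\wedge t$ on $A$ and $S_n$ off $A$. This is a stopping time, and
\[ \{\hcap(K_S)=2t\}=(A\cap\{t<S_n\})\sqcup\{S_n=t\}. \]
Intersect with $\{K_S\cap\ol O=\emptyset\}$. Since $K_S$ is local, the probability of the resulting event given $h$ is a function of $h-h^O$. Subtracting the case $A=\emptyset$ and letting $n\to\infty$ proves the first claim.

For the second, let $\phi$ be supported in $U$. Compute $\E[e^{i(h,\phi)}\giv\CF_t]$ from Lemma~\ref{lem:markov}, and from Definition~\ref{def:coupling} at the times $S_n\wedge t$. This gives
\[ \E[e^{i(m,\phi)}\giv\CF_t]\,e^{-G_U(\phi)/2}=e^{i(\Fh_t,\phi)-G_{\h\setminus K_t}(\phi)/2}.\qedhere \]
\end{proof}

\section{Interacting chains}\label{sec:interacting}

Fix a flow line coupling. Given $h$, sample a second copy of the process independently from the same conditional law, and mark its objects with a tilde. In this section we compute the mean of $h$ given both copies. We look only at the region to the right of the first copy, so that growth on its left side does not interfere.

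\subsection{The conditional mean}\label{sec:setup}

\noindent\textbf{Setup.} Fix $s\ge0$. On $\{s<T\}$, put
\[ U=\{z\in\h\setminus K_s:\re g_s(z)>W_s\},\qquad\psi=(g_s-W_s)^2\colon U\to\h. \]
For $t<\wt T$, let $D_t$ be the unbounded component of $U\setminus\wt K_t$, and put $J_t=\psi(\wt K_t\cap U)$. Then $A_t=\h\setminus\psi(D_t)$ is the hull obtained by filling $J_t$. Write $\varphi_t=g_{A_t}$. The domains are taken to be empty when the relevant threshold has been reached.

By Section~\ref{sec:gff}, $(\CF_s\vee\wt\CF_t,D_t)$ is a local pair. Let $m_t$ be its mean and $\CG_t$ its $\sigma$-algebra from Lemma~\ref{lem:markov}. These pairs increase with $t$, start from $(\CF_s,U)$, and satisfy $(\wt\CF_t,\h\setminus\wt K_t)\prec(\CF_s\vee\wt\CF_t,D_t)$. All our conformal maps are real and increasing far out on the positive axis. We take the arguments of their derivatives to vanish there.

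Define a harmonic function $b$ on $\h$ by $b\circ\psi=m_0+\chi\arg\psi'$. By Lemma~\ref{lem:flowlocal},
\[ b(z^2)=b_s(W_s+z)+\chi\arg z+\Xi(z) \]
in the first quadrant, where $\Xi$ is centered Gaussian with covariance $G_\h(z,-\ol w)=\log(|z+w|/|z+\ol w|)$. In each variable this kernel is harmonic on the right half-plane and odd under conjugation. Hence $\Xi$ extends harmonically across $(0,\infty)$ and vanishes there. Consequently
\begin{equation}\label{eq:b}
\text{$b$ is locally bounded on $\h\cup(0,\infty)$, and }\ b(x)=b_s(W_s+\sqrt x)\ \text{ for }x>0,
\end{equation}
the boundary values being taken continuously except at finitely many points.

Let $\tau$ be the exit time of $Z$ from $U$, and let $X=\lim_{r\uparrow\tau}\psi(Z_r)\in\R$. From now on, $\tau_t$ and $Y_t$ are the exit time and height of Lemma~\ref{lem:exit} for the \emph{second} chain.

\begin{proposition}\label{prop:mean}
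Fix $t\ge0$. Almost surely on the event that $s<T$, $t<\wt T$ and $\ol{J_t}\cap(-\infty,0]=\emptyset$, we have for all $z\in D_t$ that
\begin{equation}\label{eq:mean}
m_t(z)-m_0(z)+\chi\arg\varphi_t'(\psi(z))=\bE_z\big[Y_t-b(\psi(Z_{\tau_t}));\ \tau_t<\tau\big],
\end{equation}
and that $Y_t=b(X)$ holds $\bP_z$-almost surely on $\{\tau_t=\tau,\ X>0\}$.
\end{proposition}

In words, each piece of the boundary carries the height prescribed by the chain it belongs to, and the intersection contributes nothing extra. The reason is that, from any point of $D_t$, one of $\partial U$ and $\partial(\h\setminus\wt K_t)$ has at least half of the harmonic measure. At that point, removing the other set changes the conformal radius by a bounded factor and the winding by a bounded amount. We prove this deterministic fact first.

\subsection{A distortion estimate}

We use three classical results; see \cite{Pom,Bass}.
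\begin{itemize}
\item (Koebe) A univalent $F$ on the unit disk with $F(0)=0$ and $F'(0)=1$ satisfies $|F(w)/w|>1/4$.
\item (Fatou) A bounded harmonic function on $\h$ has nontangential limits almost everywhere, and they agree with its limits along Brownian paths. The same follows for holomorphic $f\colon\h\to\h$ by considering $1/(f+i)$.
\item (Plessner) At almost every $x\in\R$, a holomorphic function on $\h$ either has a finite nontangential limit or maps every truncated cone at $x$ onto a dense subset of the plane.
\end{itemize}

\begin{lemma}\label{lem:distortion}
Let $f\colon\h\to\h$ be univalent. Assume that it extends analytically across a half-line $(x_0,\infty)$, on which it is real and tends to $+\infty$, and take $\log f'$ real there. Let $E$ be the set of $x\in\R$ where $f$ has a real nontangential limit, let $p(w)$ be the harmonic measure of $E$ from $w$, and put
\[ q(w)=\log\frac{f'(w)\im w}{\im f(w)}. \]
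Then $|q|\le40$ on $\{p\ge1/2\}$, and $q\to0$ nontangentially at almost every point of $E$.
\end{lemma}
\begin{proof}
Let $\Lambda(\xi,w)=\log\frac{f(\xi)-f(w)}{\xi-w}$ on $\h\times\h$, with $\Lambda(w,w)=\log f'(w)$. For $x\in E$,
\begin{equation}\label{eq:branch}
\im\Lambda(x,w)=\arg(f(w)-f(x))-\arg(w-x),
\end{equation}
with both arguments in $(0,\pi)$. Indeed, the two sides differ by a multiple of $2\pi$ which does not depend on $w$. Let $w$ tend to a large real $y$. The right side tends to $0$. So does the left, because $\im\Lambda(\xi,y)=\arg(f(\xi)-f(y))-\arg(\xi-y)$ for $\xi\in\h$, and this tends to $\pi-\pi$ as $\xi\to x$.

Fix $w$ with $p(w)\ge1/2$. By Koebe's bound in the coordinate $(\xi-w)/(\xi-\ol w)$, the function
\[ H(\xi)=\log4+\Lambda(\xi,w)-\log f'(w)+\log\frac{\xi-\ol w}{w-\ol w} \]
has positive real part, and $H(w)=\log4$. Since $|H|^{1/2}\le\sqrt2\re\sqrt H$, the integral of $|H|^{1/2}$ against harmonic measure from $w$ is at most $\sqrt{2\log4}<2$. So $|H(x)|\le16$ for some $x\in E$. At this point $|f(x)-f(w)|\ge\im f(w)$, whence $\re H(x)\ge-\re q(w)$, and $-\re q(w)\ge0$ by the Schwarz lemma. By \eqref{eq:branch}, $|\im H(x)+\im q(w)|\le3\pi/2$. Hence $|q(w)|\le40$.

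At almost every $x\in E$ we have $p\to1$ nontangentially, so $\arg f'$ is bounded in small cones at $x$. By Plessner's theorem, $\log f'$ has a finite nontangential limit $\ell$ at almost every such $x$. Integrating $f'$ along the segment from $w$ to $x$ gives $\Lambda(x,w)\to\ell$. On the ray $\arg(w-x)=\theta$, \eqref{eq:branch} gives $\im\ell\in[-\theta,\pi-\theta]$. As $\theta\in(0,\pi)$ is arbitrary, $\ell$ is real. Therefore $\im f(w)/\im w\to e^\ell$, and $q\to0$.
\end{proof}

\subsection{Averaging near the boundary}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Write $D=D_t$. By harmonicity it is enough to treat one deterministic point $z$, on the event $\{z\in D\}$. Consider the harmonic functions on $D$
\[ \Phi=b\circ\psi,\qquad\wt\Phi=\wt b_t\circ\wt g_t=\wt\Fh_t+\chi\arg\wt g_t',\qquad\Psi=m_t+\chi\arg(\varphi_t\circ\psi)'. \]
The left side of \eqref{eq:mean} is $(\Psi-\Phi)(z)$. Put $p(w)=\bP_w[\tau\le\tau_t]$ and $\wt p(w)=\bP_w[\tau_t\le\tau]$, so that $p+\wt p\ge1$. Nontangential limits in $D$ are taken in the coordinate $\varphi_t\circ\psi$.

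\medskip\noindent\emph{Step 1: averaging measures.} For a simply connected domain $\Omega\subset\h$ containing $z$, let
\[ \nu_\epsilon^\Omega(dw)=c_\epsilon\,G_\Omega(z,w)\,\one_{\{G_\Omega(z,w)>\epsilon\}}\,\frac{dw}{\crad(w;\Omega)^2}. \]
This is conformally invariant, so a constant $c_\epsilon$ independent of $\Omega$ makes it a probability measure. In the unit disk with $z=0$ it is rotationally invariant and compactly supported. Its mass moves to the circle as $\epsilon\to0$, because $\log(1/|w|)(1-|w|^2)^{-2}$ is not integrable there.

Thus $\nu_\epsilon:=\nu_\epsilon^D$ integrates every harmonic function on $D$ to its value at $z$. Moreover, if a bounded function has nontangential limits almost everywhere, its $\nu_\epsilon$-integral converges to the integral of these limits against harmonic measure from $z$. Finally, with $k=\crad(\cdot\,;D)/\crad(\cdot\,;U)$, the inequality $G_D\le G_U$ gives
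\begin{equation}\label{eq:dominate}
\nu_\epsilon\le k^{-2}\nu_\epsilon^U\quad\text{on }D.
\end{equation}

\medskip\noindent\emph{Step 2: comparison with the dominant boundary.} We claim that, in probability as $\epsilon\to0$,
\begin{equation}\label{eq:claim}
\int_{\{p\ge1/2\}}|\Psi-\Phi|\,d\nu_\epsilon\to0,\qquad\int_{\{\wt p\ge1/2\}}|\Psi-\wt\Phi|\,d\nu_\epsilon\to0.
\end{equation}
Apply Lemma~\ref{lem:distortion} to $f=\psi\circ(\varphi_t\circ\psi)^{-1}$, and regard its $p$ and $q$ as functions on $D$. This $p$ is the one defined above. Writing $u=m_t-m_0$, we have
\[ \re q=\log k,\qquad\Psi-\Phi=u-\chi\im q. \]
The function $q\one_{\{p\ge1/2\}}$ is bounded. It has nontangential limit $0$ almost everywhere, since $q\to0$ on $E$ and $p\to0$ off $E$. Hence, almost surely, for each $c\in(0,1)$,
\[ \int_{\{p\ge1/2\}}|q|\,d\nu_\epsilon\to0,\qquad\nu_\epsilon(p\ge1/2,\ k<c)\to0. \]
It remains to handle $u$. Put $I_\epsilon(c)=\int_{\{k\ge c\}}u^2\,d\nu_\epsilon$. The measure $\nu_\epsilon^U$ is $\CF_s$-measurable, so \eqref{eq:dominate} and Lemma~\ref{lem:variance} give
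\[ \E[I_\epsilon(c);\ z\in D]\le4c^{-2}\log(1/c). \]
Since $k\ge e^{-40}$ on $\{p\ge1/2\}$, the Cauchy--Schwarz inequality gives
\[ \int_{\{p\ge1/2\}}|u|\,d\nu_\epsilon\le I_\epsilon(c)^{1/2}+I_\epsilon(e^{-40})^{1/2}\,\nu_\epsilon(p\ge1/2,\ k<c)^{1/2}. \]
Letting $\epsilon\to0$ and then $c\uparrow1$ proves the first half of \eqref{eq:claim}. The second half has the same proof, with $(\wt\CF_t,\h\setminus\wt K_t)$, $\wt\Fh_t$ and $\wt g_t\circ(\varphi_t\circ\psi)^{-1}$ in place of $(\CF_s,U)$, $m_0$ and $f$.

\medskip\noindent\emph{Step 3: conclusion.} By the mean value property,
\[ (\Psi-\Phi)(z)=\int_{\{p\ge1/2\}}(\Psi-\Phi)\,d\nu_\epsilon+\int_{\{p<1/2\}}(\Psi-\wt\Phi)\,d\nu_\epsilon+\int_{\{p<1/2\}}(\wt\Phi-\Phi)\,d\nu_\epsilon. \]
The first two terms tend to $0$ by \eqref{eq:claim}, because $p+\wt p\ge1$. Since $\ol{J_t}$ is compact and misses $(-\infty,0]$, we have $p(w)\to1$ as $\psi(w)$ approaches $(-\infty,0]\cup\{\infty\}$. So $\Phi$ is bounded on $\{p<1/2\}$ by \eqref{eq:b}, while $\wt\Phi$ is bounded everywhere. As $Z$ exits $D$, the indicator of $\{p<1/2\}$ tends to that of $\{\tau_t<\tau\}$. By Step~1 the third term tends to the right side of \eqref{eq:mean}.

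Finally, \eqref{eq:claim} shows that the $\nu_\epsilon$-integral of $|\wt\Phi-\Phi|$ over $\{p\ge1/2,\ \wt p\ge1/2\}$ tends to $0$, almost surely along a subsequence. On $\{\tau_t=\tau,\ X>0\}$, the functions $p$, $\wt p$ and $\wt\Phi-\Phi$ have boundary limits $1$, $1$ and $Y_t-b(X)$. Fatou's lemma gives $Y_t=b(X)$ there.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first show that the second chain cannot grow out of a side of $K_s$, including the corner where that side meets $\R$. We then deduce that the two chains coincide.

\subsection{No escape through a side or a corner}

\noindent\textbf{Setup.} Keep the notation of Section~\ref{sec:setup}, and work on $\{s<T\}$. Let $v=(O_s^R-W_s)^2$, and let $\rho$ be the total weight of the right force points located at $O_s^R$. By Lemma~\ref{lem:force} and \eqref{eq:b}, there is an $\CF_s$-measurable $v'\in(v,v+1]$ such that
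\begin{equation}\label{eq:corner}
b=\lambda\ \text{ on }(0,v),\qquad b=\lambda(1+\rho)\ \text{ on a neighborhood of }(v,v']\text{ in }(v,\infty),\qquad\rho>-2.
\end{equation}
For $\delta>0$, let $\CR$ be the rectangle $[\delta,v']\times[0,1]$.

\begin{proposition}\label{prop:side}
Fix $s\ge0$ and $\delta>0$. Almost surely on $\{s<T\}$, every $t<\wt T$ with $J_t\subset\CR$ has $J_t=\emptyset$.
\end{proposition}

By Lemma~\ref{lem:force}(iii) we may restrict to $t\le\wt S_n$ for a fixed $n$. By (L4), the times $t\le\wt S_n$ with $J_t\subset\CR$ form a closed interval $[0,\zeta]$, and $\zeta$ is a stopping time for $(\CG_{t+})$. Below, $C$ and the constants in $O(\cdot)$ and $\asymp$ may be random, but they depend only on $\CG_0$ and the fixed parameters.

We observe the field from $o=\psi^{-1}(iR)$, where $R$ is a large absolute constant times $v+2$, and we start $Z$ at $o$. For $t\le\zeta$ put
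\[ N_t=m_t(o)-m_0(o),\qquad\alpha_t=\log\frac{\crad(o;U)}{\crad(o;D_t)}=\log\frac{R\,|\varphi_t'(iR)|}{\im\varphi_t(iR)},\qquad a_t=\hcap(A_t). \]
Note that $\bE[\im\psi(Z_{\tau_t});\tau_t<\tau]=R-\im\varphi_t(iR)$. As $A_t\subset B(0,v+2)$, the expansion \eqref{eq:hull} and Cauchy's estimate give
\begin{equation}\label{eq:small}
\alpha_t\asymp a_t\le C,\qquad|\arg\varphi_t'(iR)|+\bE[\im\psi(Z_{\tau_t});\ \tau_t<\tau]\le C\alpha_t.
\end{equation}

\begin{lemma}\label{lem:martingale}
The process $N$, stopped at $\zeta$, has a version which is a continuous martingale with quadratic variation $\alpha$. Almost surely, for all $t\le\zeta$ and $x\in[v,v']$,
\begin{equation}\label{eq:N}
N_t=\bE\big[Y_t-\lambda-\lambda\rho\one_{\{X>v\}};\ \{\tau_t<\tau\}\cup\{v<X<x\}\big]+O(\alpha_t).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exit}, both $\alpha_t=\bE[G_U(o,Z_{\tau_t});\tau_t<\tau]$ and the expectation in \eqref{eq:N} are continuous in $t\in[0,\zeta]$.

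Take a radial bump function of mass one in $B(iR,R/2)$, and pull it back by $\psi$ as a measure to get $\phi$. For $t\le\zeta$ the mean value property gives $N_t=(m_t-m_0,\phi)$ and $\alpha_t=G_U(\phi)-G_{D_t}(\phi)$. Use these formulas as definitions for all $t$. By Lemma~\ref{lem:markov} and the tower property, as in \eqref{eq:exp}, the processes
\[ N_t,\qquad N_t^2-\alpha_t,\qquad\exp\big(i\theta N_t+\tfrac12\theta^2\alpha_t\big)\quad(\theta\in\R) \]
are $(\CG_t)$-martingales. The bounded process $\alpha$ is right-continuous, since $D_u\uparrow D_t$ as $u\downarrow t$. So $N$ is right-continuous in $L^2$ and has a c\`adl\`ag version, which we stop at $\zeta$. The stopped $\alpha$ is continuous. The exponential martingales then identify $N$ as a continuous martingale with quadratic variation $\alpha$ \cite[Section~II.2]{JS}.

Let $b^*$ be the bounded harmonic extension of $\lambda+\lambda\rho\one_{(v,\infty)}$ to $\h$. By \eqref{eq:b}, \eqref{eq:corner} and reflection, $|b(w)-b^*(w)|\le C\im w$ on $\CR\cap\h$. Replace $b$ by $b^*$ in \eqref{eq:mean}, bound the errors by \eqref{eq:small}, and apply the strong Markov property of $Z$ at $\tau_t$. This gives \eqref{eq:N} for $x=v$ and rational $t$.

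If $X>v$ then $Z_\tau$ is a positive real number, so $\tau_t\le\tau$. By the last assertion of Proposition~\ref{prop:mean}, the integrand in \eqref{eq:N} therefore vanishes on $\{v<X<v'\}\setminus\{\tau_t<\tau\}$. This gives \eqref{eq:N} for all $x$, and continuity extends it to all $t\le\zeta$.
\end{proof}

The next lemma says that $N$ cannot rise far unless it has already fallen far.

\begin{lemma}\label{lem:inequality}
Almost surely, $N_t\le C\big(\sqrt{\alpha_t}-\min_{u\le t}N_u\big)$ for all $t\le\zeta$.
\end{lemma}
\begin{proof}
Fix $t\le\zeta$. We may assume $a:=a_t>0$, since otherwise $N_t=0$. Let
\[ x=\max\big(v,\ \sup\{\re w:w\in J_t\}\big),\qquad\ell=\bP[v<X<x]. \]
Thus $\ell$ measures how far the second chain has advanced beyond the corner. We will show that
\begin{equation}\label{eq:two}
N_t\le\lambda|\rho|\,\ell+C\sqrt a,\qquad\min_{u\le t}N_u\le-\lambda(2+\rho)\,\ell+C\sqrt a.
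\end{equation}
Since $2+\rho>0$, the lemma follows on eliminating $\ell$.

Let $\Delta$ be the closed disk of radius $(1+c_0)\sqrt a$ about $x$, and let $F$ be the event that $\psi(Z)$ meets $\Delta$ by time $\tau$. Then $\bP[F]\le C\sqrt a$. From a point $w\notin\Delta$ with $\re w\le x$, the harmonic measure of $(x,\infty)$ in $\h$ is at most $\im w/\sqrt a$. Hence \eqref{eq:small} and the strong Markov property give
\begin{equation}\label{eq:overshoot}
\bP[\tau_t<\tau,\ X>x]\le C\sqrt a.
\end{equation}
For any $u\le t$, on $\{\tau_u<\tau\}$ the exit point $Z_{\tau_u}$ is not real, so $Y_u=\pm\lambda$ by Lemma~\ref{lem:force}(ii). Thus \eqref{eq:N}, with $v$ in place of $x$, gives
\[ N_t\le\lambda|\rho|\,\bP[\tau_t<\tau,\ X>v]+Ca. \]
Together with \eqref{eq:overshoot}, this is the first bound in \eqref{eq:two}.

The second bound is trivial if $x=v$. Otherwise choose $w_0\in J_t$ with $\re w_0>x-\sqrt a$. Let $u\le t$ be the first time at which $J_u$ meets the upward vertical ray from $w_0$. Let $w_1$ be the highest point of $J_u$ on this ray, and let $\Gamma$ be the open ray above $w_1$. The point $\psi^{-1}(w_1)$ is swallowed exactly at time $u$. By (L3), $\Gamma'=\wt g_u(\psi^{-1}(\Gamma))$ is a simple curve in $\h$ from $\wt W_u$ to $\infty$. We claim that
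\begin{equation}\label{eq:left}
Y_u=-\lambda\qquad\text{$\bP$-almost surely on }\{v<X<x\}\setminus F.
\end{equation}

On this event $Z_\tau>0$ and $\tau_u\le\tau$. The path $\psi(Z)$, stopped at $\tau_u$, ends at a point of $J_u\cup(v,x)$ outside $\Delta$. By the height bound in \eqref{eq:hull}, this point lies strictly to the left of the vertical line through $w_1$, and the part of that line between $w_1$ and $\R$ lies in $\Delta$. So the path can meet the line only on $\Gamma$. After its last visit it leaves $\Gamma$ on the left and does not return. (If it makes no visit, prepend the horizontal segment from $\Gamma$ to $iR$.)

Conformal maps preserve orientation, so $\wt g_u(Z)$ ends in the left component of $\h\setminus\Gamma'$. Its exit point is therefore at most $\wt W_u$. The exit point is at least $\wt O_u^L$, because $Z_{\tau_u}$ is not a negative real number. Lemma~\ref{lem:force}(ii) now gives \eqref{eq:left}.

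Apply \eqref{eq:N} at time $u$ with the present $x$. The integrand is bounded, and it is nonpositive where $X<v$. The event $\{X>x\}$ contributes $O(\sqrt a)$, by \eqref{eq:overshoot} and $\tau_t\le\tau_u$. By \eqref{eq:left}, the event $\{v<X<x\}$ contributes $-\lambda(2+\rho)\ell+O(\sqrt a)$. This proves the second bound in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:side}]
By Lemma~\ref{lem:martingale} we can write $N_t=\beta(\alpha_t)$ for $t\le\zeta$, where $\beta$ is a standard Brownian motion on a possibly enlarged space. For each integer $M$, the event
\[ \beta(r)>M\Big(\sqrt r-\min_{[0,r]}\beta\Big) \]
has a positive probability which does not depend on $r$. By Blumenthal's zero-one law, almost surely, for every $M$ it occurs for arbitrarily small $r$. If $\alpha_\zeta>0$, then $\alpha$ takes all small values, and this contradicts Lemma~\ref{lem:inequality}. Hence $\alpha_\zeta=0$. By \eqref{eq:small}, $\hcap(A_\zeta)=0$, so $J_\zeta=\emptyset$.
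\end{proof}

\begin{remark}\label{rem:left}
Reflecting both chains in the imaginary axis and replacing $h(z)$ by $-h(-\ol z)$ gives flow line couplings with $L$ and $R$ exchanged. So Proposition~\ref{prop:side} also holds on the left side of $K_s$.
\end{remark}

\subsection{The two chains coincide}\label{sec:end}

\begin{lemma}\label{lem:tip}
Fix $s<t$. Almost surely on $\{t<T\wedge\wt T\}$, the point $W_s$ belongs to the closure of $g_s(\wt K_t\setminus K_s)$.
\end{lemma}
\begin{proof}
Let $\sigma=\sup\{u\le t:\wt K_u\subset K_s\}$. Then $\sigma\le s$ by comparison of capacities, and $\wt K_\sigma\subset K_s$ by (L4). For $u\in(\sigma,t]$, let $P_u$ be the closure of $g_s(\wt K_u\setminus K_s)$. These nonempty compact sets decrease to a compact set $P$ as $u\downarrow\sigma$.

By (L1), a point of $\ol\h\setminus\{0\}$ not swallowed by the first chain at time $s$ is not swallowed by the second at time $\sigma$. It therefore lies outside the closure of $\wt K_u$ for some $u>\sigma$. Thus $P\subset[O_s^L,O_s^R]$.

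Suppose $W_s\notin P_t$. Then $P$ is a compact subset of $[O_s^L,O_s^R]\setminus\{W_s\}$. For $u$ close to $\sigma$, the set $P_u$ lies in a small neighborhood of $P$. Hence it misses the vertical line through $W_s$, and $J_u\subset\CR$ for some rational $\delta>0$. By Proposition~\ref{prop:side}, $g_s(\wt K_u\setminus K_s)$ has no point to the right of this line. By Remark~\ref{rem:left} it has none to the left. So it is empty, contradicting $u>\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a rational $t$ and work on $\{t<T\wedge\wt T\}$. For $s\le t$, let $\Omega_s$ be the unbounded component of $\h\setminus(K_s\cup\wt K_t)$, and put $c(s)=\hcap(\h\setminus\Omega_s)$. Applying $g_s$ and using subadditivity gives
\[ 0\le c(s')-c(s)\le2(s'-s)\qquad\text{for }s<s'\le t. \]

Let $[s_1,s_2]\subset(0,t)$ be a rational interval containing no collision time of the first chain. On it the drift in \eqref{eq:sde} is bounded. By Girsanov's theorem and the continuity of ordinary $\SLE_\kappa$ \cite{RS,LSW}, the hulls $g_{s_1}(K_s\setminus K_{s_1})$, $s\in[s_1,s_2]$, are almost surely generated by a continuous curve $\gamma$. In particular, $g_{s_1}\circ g_s^{-1}$ extends continuously to $\ol\h$ and sends $W_s$ to $\gamma(s)$.

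By Lemma~\ref{lem:tip}, $\gamma(s)$ lies in the closure of $g_{s_1}(\wt K_t\setminus K_{s_1})$ for every rational $s\in[s_1,s_2]$, and hence for every $s$ in this interval. The unbounded domain $g_{s_1}(\Omega_{s_1})$ therefore misses $\gamma$, and so it misses the hull that $\gamma$ generates. This means that $\Omega_{s_2}=\Omega_{s_1}$.

We have shown that the Lipschitz function $c$ is locally constant off the collision times. These form a closed null set, so $c(t)=c(0)=2t$. The hull $\h\setminus\Omega_t$ contains $K_t$ and $\wt K_t$ and has the same capacity as each. Hence $K_t=\wt K_t$.

It follows that $W=\wt W$ before time $T\wedge\wt T$. By Lemma~\ref{lem:force}(i) the force points agree as well, and by continuity the agreement extends to time $T\wedge\wt T$ if it is finite. Since the infimum defining each threshold is attained, $T=\wt T$. Thus two independent samples from the conditional law of the process given $h$ are almost surely equal. That law is therefore almost surely a point mass, which is the assertion of the theorem.
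\end{proof}

\begin{thebibliography}{MMM}
\addcontentsline{toc}{section}{References}

\bibitem[ASW]{ASW} J.~Aru, A.~Sep\'ulveda and W.~Werner. On bounded-type thin local sets of the two-dimensional Gaussian free field. \emph{J. Inst. Math. Jussieu} 18 (2019). arXiv:1603.03362.

\bibitem[Bas]{Bass} R.~F.~Bass. \emph{Probabilistic Techniques in Analysis}. Springer, 1995.

\bibitem[BN]{BN} N.~Berestycki and J.~R.~Norris. \emph{Lectures on Schramm--Loewner Evolution}. Lecture notes, 2023.

\bibitem[Dub]{Dub} J.~Dub\'edat. SLE and the free field: partition functions and couplings. \emph{J. Amer. Math. Soc.} 22 (2009), 995--1054.

\bibitem[JS]{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem[LLN]{LLN} S.~Lalley, G.~F.~Lawler and H.~Narayanan. Geometric interpretation of half-plane capacity. \emph{Electron. Commun. Probab.} 14 (2009), 566--571.

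\bibitem[Law]{Law} G.~F.~Lawler. \emph{Conformally Invariant Processes in the Plane}. American Mathematical Society, 2005.

\bibitem[LSW]{LSW} G.~F.~Lawler, O.~Schramm and W.~Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32 (2004), 939--995.

\bibitem[LW]{LW} T.~Lupu and H.~Wu. A level line of the Gaussian free field with measure-valued boundary conditions. arXiv:2106.15169.

\bibitem[MS]{MS} J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164 (2016), 553--705. arXiv:1201.1496.

\bibitem[Pom]{Pom} Ch.~Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem[PW]{PW} E.~Powell and H.~Wu. Level lines of the Gaussian free field with general boundary data. arXiv:1509.02462.

\bibitem[RS]{RS} S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005), 883--924.

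\bibitem[SS]{SS} O.~Schramm and S.~Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields} 157 (2013), 47--80. arXiv:1008.2447.

\bibitem[She]{She} S.~Sheffield. Conformal weldings of random surfaces: SLE and the quantum gravity zipper. \emph{Ann. Probab.} 44 (2016), 3474--3545.

\bibitem[WW]{WW} M.~Wang and H.~Wu. Level lines of Gaussian free field I: zero-boundary GFF. arXiv:1412.3839.

\end{thebibliography}
\end{document}
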